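\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\prj}{\mathrm{prj}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\setlist[enumerate]{leftmargin=*,label=\rm(\arabic*)}

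\title{Iterated integrals and an Eichler--Shimura isomorphism in higher depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bringmann and Diamantis showed that iterated period integrals of cusp forms of half-integral weight are cocycles for a cohomology theory of depth $n$. We determine the first cohomology of this theory for every depth, all real weights, and all cofinite groups with cusps. We show that the iterated period integrals give linearly independent classes and that, conversely, every cuspidal class comes from iterated integrals of automorphic forms. If all weights exceed $2$, or all are less than $2$, this is an Eichler--Shimura isomorphism with tensor products of spaces of cusp forms. For general weights that statement is false, and we find the relations which correct it.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

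The periods of a cusp form make up a cocycle. By the Eichler--Shimura isomorphism, these cocycles and their conjugates account for all of the parabolic cohomology. This paper proves the corresponding statement for iterated periods. We describe the result first in depth $2$ and half-integral weight, where it is simplest, and then in general.

Let $\G\subset\SL_2(\R)$ be a cofinite discrete group containing $-1$. We assume that $\infty$ is a cusp, with stabiliser generated by $-1$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $1\le j\le n$, let $k_j\in\R$, let $\chi_j$ be a unitary multiplier system of weight $k_j$, and let $f_j\in S_{k_j}(\G,\chi_j)$ be a cusp form. For $\g\in\G$ and $\tau$ in the lower half-plane $\HH^-$, the \emph{period integral of depth $n$} is
\[
r_{f_1,\dots,f_n}(\g)(\tau):=\int_{\g^{-1}\infty}^{\infty}\int_{z_1}^{\infty}\cdots\int_{z_{n-1}}^{\infty}\prod_{j=1}^n f_j(z_j)(z_j-\tau)^{k_j-2}\,dz_n\cdots dz_1 .
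\]
Such integrals go back to Manin \cite{Ma}, and they appear in the study of false theta functions \cite{BKM}.

For $\G=\G_0(N)$ and half-integral weights, Bringmann and Diamantis \cite[Theorems 1.1 and 6.6]{BD} proved two facts. First, $r_{f_1,\dots,f_n}(\g)$ lies in a module $D^{\omega,\infty,\mathrm{exc}}$ of functions which continue across the real line away from finitely many cusps. Second, $r_{f_1,\dots,f_n}$ is a \emph{cocycle of depth $n$}: it satisfies the cocycle relation up to products involving cocycles of smaller depth. It thus has a class in a group $H^1_{(n)}$, whose definition we recall in Section \ref{prelim}. For $n=1$ they show that this class determines the cusp form \cite[Proposition 5.4]{BD}. For $n\ge2$ they do not decide whether the class vanishes, and they do not determine $H^1_{(n)}$.

As in the classical theory, one has to impose a condition at the cusps in order to isolate the cusp forms. In depth $2$, we call $\sigma$ \emph{cuspidal} if $\sigma(\g)=\Phi(\g^{-1}\infty,\infty)$ for an equivariant function $\Phi$ of two cusps with
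\[
\Phi(\ca,\cc)-\Phi(\ca,\cb)-\Phi(\cb,\cc)=\sum_s\Phi'_s(\ca,\cb)\,\Phi''_s(\cb,\cc),
\]
where the $\Phi'_s$ and $\Phi''_s$ are finitely many ordinary modular symbols. The general case is Definition \ref{defcusp}. We write $H^1_{(n),\cusp}\subset H^1_{(n)}$ for the space of classes of cuspidal cocycles.

\begin{theorem}\label{thm2}
Let $k_1,k_2\in\Z+\frac12$, $k:=k_1+k_2-2$, and $\chi:=\chi_1\chi_2$. Then
\[
\big(S_{k_1}(\G,\chi_1)\otimes S_{k_2}(\G,\chi_2)\big)\oplus S_k(\G,\chi)\oplus\overline{S_k(\G,\overline\chi)}\;\cong\;H^1_{(2),\cusp},
\]
where the last summand is omitted if $k<2$. The isomorphism sends $f_1\otimes f_2$ to the class of $r_{f_1,f_2}$, and it is the usual period map on the other summands.
\end{theorem}

We next turn to general depth. A \emph{block} is a non-empty set $I$ of consecutive elements of $\{1,\dots,n\}$, and a \emph{composition} $(I_1,\dots,I_\ell)$ is a partition into consecutive blocks. Put
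\[
k_I:=2+\sum_{j\in I}(k_j-2),\qquad \chi_I:=\prod_{j\in I}\chi_j,
\]
and let $D_I$ be the module $D^{\omega,\infty,\mathrm{exc}}_{2-k_I}$ with multiplier system $\chi_I$. We call $I$ \emph{integral} if $k_I\in\Z_{\ge2}$, and \emph{trivial} if $k_I=2$ and $\chi_I=1$. We call $I$ \emph{admissible} if no proper non-empty final segment of $I$ is trivial.

\begin{theorem}\label{thmall}
The following hold for all $n$ and all real weights.
\begin{enumerate}
\item The map $f_1\otimes\dots\otimes f_n\mapsto[r_{f_1,\dots,f_n}]$ from $\bigotimes_{j=1}^nS_{k_j}(\G,\chi_j)$ to $H^1_{(n),\cusp}$ is injective.
\item The group of cocycles of depth $n$ satisfies
\[
Z^1_{(n)}\cong\bigoplus_{(I_1,\dots,I_\ell)}Z^1(\G,D_{I_1})\otimes H^1(\G,D_{I_2})\otimes\dots\otimes H^1(\G,D_{I_\ell}),
\]
where the sum runs over the compositions into admissible blocks. The same holds for $H^1_{(n)}$, with $Z^1$ replaced by $H^1$ in the summand with $\ell=1$.
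\end{enumerate}
\end{theorem}

To describe the cuspidal part, set $E_I:=S_{k_I}(\G,\chi_I)\oplus\overline{S_{k_I}(\G,\overline{\chi}_I)}$ if $I$ is integral, and $E_I:=S_{k_I}(\G,\chi_I)$ otherwise. If $I$ is integral and non-trivial and $\chi_I(T)=1$, set $E_I^+:=E_I\oplus\C\epsilon$. Otherwise set $E_I^+:=E_I$. The extra element $\epsilon$ is the counterpart of the period polynomial $\tau^{k-2}-1$. Finally, let
\begin{equation}\label{W}
W_n:=E_{\{1,\dots,n\}}\oplus\bigoplus_{(I_1,\dots,I_\ell),\ \ell\ge2}E^+_{I_1}\otimes E_{I_2}\otimes\dots\otimes E_{I_\ell}.
\end{equation}

\begin{theorem}\label{thmES}
Suppose that $k_j>2$ for all $j$, or that no block of length less than $n$ is integral (for instance, that $k_j<2$ for all $j$). Then iterated integration gives an isomorphism
\[
W_n\cong H^1_{(n),\cusp}.
\]
\end{theorem}

One might expect this to hold for all weights, but it fails for $(k_1,k_2,k_3)=(\frac32,\frac52,\frac32)$ (Proposition \ref{example}). Our main result, Theorem \ref{main}, is the correct statement without any hypothesis on the weights. It identifies $H^1_{(n),\cusp}$ with an explicit subquotient of $W_n$. The linear conditions involved are indexed by modular forms of weight $2-k_I$ and, for integral $I$, of weight $k_I$. Their rank depends on products of modular forms, and we give no closed formula for it.

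The closest earlier result is due to Bruggeman and Choie \cite{BC}. They parametrise a noncommutative cohomology set, with coefficients in Knopp's module of functions of polynomial growth, by families of holomorphic cusp forms. The induction in the proof of Theorem \ref{main} is modelled on their result. Our setting differs from theirs in two ways.
\begin{enumerate}
\item The groups of \cite{BD} are vector spaces in which one divides by products with arbitrary functions of the module. Non-triviality therefore requires linear independence over a field of functions.
\item In Knopp's module the antiholomorphic cusp forms give coboundaries, and there are no obstructions. In the smaller module of \cite{BD} these forms survive, and they cause the relations just mentioned.
\end{enumerate}
We use Chen's method of formal connections \cite{Ch}. For integral weights and finite-dimensional coefficients, that method underlies the work of Hain \cite{Ha} and Brown \cite{Br} on relative completions of modular groups. Eichler--Shimura maps for a different, higher order, cohomology are studied in \cite{De,DO}. In depth $1$ we rely on \cite{BCD} and \cite{KM}.

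The paper is organised as follows. Section \ref{prelim} contains the definitions and the two results that we quote. In Section \ref{structure} we prove Theorem \ref{thmall} (2). In Section \ref{forms} we introduce a complex of automorphic differential forms and compare it with modular symbols. The remaining theorems are proved in Section \ref{higher}.

\section{Preliminaries}\label{prelim}

We write $\mathcal C\subset\PP^1(\R)$ for the set of cusps of $\G$. The group $\G/\{\pm1\}$ is a free product of cyclic groups, so $H^2(\G,V)=0$ for every $\C[\G]$-module $V$. We fix a normal subgroup $\G'\ni-1$ of finite index without elliptic elements, and a triangulation of $\G'\backslash\HH$ by finitely many ideal triangles. It lifts to a tessellation of $\HH$ with vertex set $\mathcal C$.

\subsection{The coefficient modules}
A \emph{type} is a pair $\kappa=(w,\chi)$, where $w\in\R$ and $\chi$ is a unitary multiplier system of weight $k=w+2$. Types are added by $(w,\chi)+(w',\chi')=(w+w',\chi\chi')$. We call $\kappa$ \emph{integral} if $w\in\Z_{\ge0}$, and \emph{trivial} if $\kappa=(0,1)$. On functions of type $\kappa$ on $\HH^-$, an element $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G$ acts by
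\[
\phi|\g(\tau):=\chi(\g)^{-1}(c\tau+d)^w\phi(\g\tau),\qquad -\pi\le\arg(c\tau+d)<\pi .
\]
This action respects products. Put $\phi^{\prj}(\tau):=(i-\tau)^{-w}\phi(\tau)$. We say that $\phi$ is holomorphic, or meromorphic, at a point of $\PP^1(\R)$ if $\phi^\prj$ continues in this way to a neighbourhood of that point. These notions are compatible with the action.

We use the following modules from \cite{BCD}.
\begin{itemize}[leftmargin=*]
\item $D^{-\infty}_\kappa$ consists of the holomorphic functions on $\HH^-$ of at most polynomial growth at the boundary.
\item $D^\infty_\kappa$ is the Fr\'echet space of holomorphic $\phi$ for which $\phi^\prj$ is smooth on $\HH^-\cup\PP^1(\R)$.
\item $D_\kappa=D^{\omega,\infty,\mathrm{exc}}_{2-k}$ consists of the $\phi\in D^\infty_\kappa$ for which $\phi^\prj$ continues holomorphically to a set $\Omega\setminus\bigcup_\ca\Sigma_\ca$. Here $\Omega$ is a neighbourhood of $\HH^-\cup\PP^1(\R)$ and $\ca$ runs over finitely many cusps. The set $\Sigma_\ca$ is the image of a half-strip $\{|\mathrm{Re}\,z|\le A,\ \mathrm{Im}\,z\ge B\}\cup\{\infty\}$, $B>0$, under an element of $\SL_2(\R)$ taking $\infty$ to $\ca$.
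\item $D^{\mathrm{an}}_\kappa$ consists of the $\phi\in D_\kappa$ which are holomorphic at every point of $\PP^1(\R)$.
\end{itemize}
We also need the space $\F_\kappa$ of meromorphic functions on $\HH^-$ which are meromorphic at all but finitely many points of $\PP^1(\R)$. For trivial $\kappa$ this is a field $\F$, and in general $\F_\kappa=(i-\tau)^w\F$.

Let $\kappa$ be integral and put $\kappa^*:=(-w-2,\chi)$. By Bol's identity, $\partial_\tau^{w+1}$ gives equivariant maps $D_\kappa\to D_{\kappa^*}$ and $\F_\kappa\to\F_{\kappa^*}$. Their kernel is the space $\C_w[\tau]$ of polynomials of degree at most $w$.

\begin{lemma}\label{modules}\hspace{0cm}
\begin{enumerate}
\item If $\phi\in\F_\kappa$ and $\phi|\g-\phi\in D_\kappa$ for all $\g\in\G$, then $\phi\in D_\kappa$.
\item We have $D_\kappa^{\G_\infty}=\C$ if $\kappa$ is integral and $\chi(T)=1$, and $D_\kappa^{\G_\infty}=0$ otherwise. For any cusp $\ca$, the space $D_\kappa^{\G_\ca}$ consists of polynomials, and it is zero unless $\kappa$ is integral.
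\item We have $\F_\kappa^\G=\C$ if $\kappa$ is trivial, and $\F_\kappa^\G=0$ otherwise.
\item If $\kappa$ is integral, then {\rm(1)} also holds with $\C_w[\tau]$ in place of $D_\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The poles of $\phi$ in $\HH^-$ form a $\G$-invariant set. If this set were non-empty, it would accumulate at every point of $\PP^1(\R)$, which is impossible. Choose an open arc on which $\phi$ is holomorphic. Each $x\in\PP^1(\R)$ is mapped into this arc by some $\g$. Then $\phi=\phi|\g-(\phi|\g-\phi)$ is the sum of a function holomorphic at $x$ and an element of $D_\kappa$. Hence $\phi$ has no pole on $\PP^1(\R)$, and at its finitely many exceptional points it satisfies the local conditions defining $D_\kappa$.

(2) Let $\phi\ne0$ satisfy $\phi(\tau+1)=\chi(T)\phi(\tau)$. Smoothness gives an asymptotic expansion $\phi(\tau)\sim\sum_{m\ge0}b_m(i-\tau)^{w-m}$ as $\tau\to\infty$. Since $|\phi|$ is periodic on horizontal lines, the expansion is non-zero and its leading exponent is $0$. Thus $w\in\Z_{\ge0}$, and $\phi(\tau+m)$ tends to a non-zero constant as $m\to\infty$. It follows that $\chi(T)=1$ and that $\phi$ is constant. Conversely, $1\in D_\kappa$ for integral $\kappa$. Other cusps are treated by conjugation.

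(3) By (1) and (2), a non-zero invariant is a constant, and $1|\g=1$ for all $\g$ only if $\kappa$ is trivial.

(4) The function $\partial_\tau^{w+1}\phi$ lies in $\F_{\kappa^*}^\G=0$.
\end{proof}

\subsection{Cohomology of depth $n$}
We write $(i,j]:=\{i+1,\dots,j\}$. A block $I$ has the type $(k_I-2,\chi_I)$, and we use $I$ as a subscript in place of this type. The empty set is given the trivial type. Let $V_I:=D_I$. If all $k_j$ are integers at least $2$, one may instead take $V_I:=\C_{k_I-2}[\tau]$ for all $I$; we call this the \emph{polynomial case}. As in \cite{BD}, tensor products of these modules are identified with their images under multiplication.

Let $C^m(V)$ be the space of maps $\G^m\to V$. The differential and the cup product are
\begin{align*}
d\phi(g_1,\dots,g_{m+1})&:=\phi(g_2,\dots,g_{m+1})+\sum_{s=1}^m(-1)^s\phi(\dots,g_sg_{s+1},\dots)+(-1)^{m+1}\phi(g_1,\dots,g_m)|g_{m+1},\\
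(\phi\cup\psi)(g_1,\dots,g_{m+p})&:=\phi(g_1,\dots,g_m)|g_{m+1}\cdots g_{m+p}\cdot\psi(g_{m+1},\dots,g_{m+p}).
\end{align*}
We have $d(\phi\cup\psi)=d\phi\cup\psi+(-1)^m\phi\cup d\psi$. These conventions differ from those of \cite{BD} by signs and by the order of the arguments, which does not affect the groups below.

Following \cite[Definition 6.2]{BD}, define recursively, for $0\le j<n$,
\[
N^m_{j,n}:=\sum_{i=1}^{j}\ZZ_i\cup C^{m-1}(V_{(i,n]}),\qquad N^m_n:=N^m_{n-1,n},\qquad \ZZ_n:=\{\sigma\in C^1(V_{(0,n]}):d\sigma\in N^2_n\}.
\]
Here a cup product of spaces means the span of the products. By the Leibniz rule, each $N^\bullet_{j,n}$ is a subcomplex of $C^\bullet(V_{(0,n]})$. The groups of cocycles and of cohomology classes of depth $n$ are
\[
Z^1_{(n)}:=\ZZ_n/N^1_n,\qquad H^1_{(n)}:=\ZZ_n/\big(N^1_n+B^1(\G,V_{(0,n]})\big).
\]

A function $\Phi$ of several cusps is \emph{equivariant} if $\Phi(\ca,\cb,\dots)|\g=\Phi(\g^{-1}\ca,\g^{-1}\cb,\dots)$ for all $\g\in\G$.

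\begin{definition}\label{defcusp}
Let $d_0=d_n=1$ and $d_1,\dots,d_{n-1}\ge0$. A \emph{unipotent symbol} is an equivariant function $U=(U_{ij})_{0\le i,j\le n}$ on $\mathcal C^2$, with values in upper triangular block matrices, such that
\[
U(\ca,\cb)U(\cb,\cc)=U(\ca,\cc).
\]
Here $U_{ii}$ is the identity, and for $i<j$ the matrix $U_{ij}$ has size $d_i\times d_j$ and entries in $D_{(i,j]}$. The maps $\g\mapsto U_{0n}(\g^{-1}\infty,\infty)$ are called \emph{cuspidal cocycles of depth $n$}.
\end{definition}

Writing $U(\g):=U(\g^{-1}\infty,\infty)$, we have $U(\g g)=U(\g)|g\cdot U(g)$. By induction on $j$, the entries of $\g\mapsto U_{0j}(\g)$ lie in $\ZZ_j$. Taking direct sums of the middle blocks shows that the cuspidal cocycles form a vector space. Its image in $H^1_{(n)}$ is $H^1_{(n),\cusp}$.

\subsection{Eichler cohomology in real weight}
For $f\in S_k(\G,\chi)$, put $\omega_f:=f(z)(z-\tau)^w\,dz$. We quote two results.

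\begin{theorem}[Knopp \cite{Kn}, Knopp--Mawi \cite{KM}]\label{KM}
For every type, the map $f\mapsto[r_f]$ is an isomorphism from $S_k(\G,\chi)$ to $H^1(\G,D_\kappa^{-\infty})$.
\end{theorem}

\begin{theorem}[{\cite[Theorem B (i)]{BCD}}]\label{BCD}
Let $\kappa$ be non-integral, and let $\psi\in Z^1(\G,D_\kappa^{\mathrm{an}})$ satisfy $\psi(\pi)\in D_\kappa|(\pi-1)$ for all parabolic $\pi\in\G$. Then $\psi$ is cohomologous to $\g\mapsto\int_{\g^{-1}z_0}^{z_0}\omega_f$ for some $f\in S_k(\G,\chi)$, where $z_0\in\HH$.
\end{theorem}

\section{The structure of the cohomology of depth $n$}\label{structure}

In this section we compute $Z^1_{(n)}$ and $H^1_{(n)}$. Everything applies to the polynomial case as well.

For each $j$, choose a family $\B_j\subset\ZZ_j$ which maps bijectively onto a basis of $Z^1_{(j)}$. We say that its elements have \emph{level} $j$. Since $\ZZ_j$ is spanned by $\B_j$ and $N^1_j$, induction and the associativity of the cup product give
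\begin{equation}\label{span}
N^m_{j,n}=\sum_{i=1}^j\sum_{\beta\in\B_i}\beta\cup C^{m-1}(V_{(i,n]}).
\end{equation}
The next lemma shows that this sum is direct. Its proof begins with the familiar device of shortening a minimal relation; see \cite{Mat} for a differential version for iterated integrals.

\begin{lemma}\label{indep}
Suppose that $\sum_{i\le n}\sum_{\beta\in\B_i}\beta(\g)\,b_\beta=0$ for all $\g\in\G$, where the sum is finite and $b_\beta\in\F_{(i,n]}$ for $\beta\in\B_i$. Then all $b_\beta$ vanish.
\end{lemma}
\begin{proof}
For a function $\sigma$ on $\G$ and $g\in\G$, put $(g\star\sigma)(\g):=(\sigma(\g g)-\sigma(g))|g^{-1}$. Then
\begin{equation}\label{star}
g\star(\sigma b)=(g\star\sigma)\cdot b|g^{-1},\qquad g\star\sigma-\sigma=-d\sigma(\,\cdot\,,g)|g^{-1}\in N^1_j\quad\text{if }\sigma\in\ZZ_j .
\end{equation}
We use induction on $n$. After division by $(i-\tau)^{k_n-2}$, the inductive hypothesis shows that the elements of level less than $n$ are independent. Let $\mathcal S$ be their span, with coefficients as in the statement.

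Suppose that $\sigma=\sum_{\beta\in\B_n}\beta\,b_\beta$ lies in $\mathcal S$, with $b_\beta\in\F$ not all zero. We may assume that the number of non-zero $b_\beta$ is minimal and that one of them is $1$. By \eqref{span} and \eqref{star}, $\mathcal S$ is stable under $g\star$, and hence
\[
\sum_{\beta\in\B_n}\beta\cdot(b_\beta|g^{-1}-b_\beta)\in\mathcal S .
\]
This relation is shorter, so each $b_\beta$ is invariant. By Lemma \ref{modules} (3), each $b_\beta$ is constant. Thus $\sigma\in\ZZ_n$, and $\sigma\notin N^1_n$.

Now write $\sigma=\sum_\alpha\alpha\,c_\alpha$, where the $\alpha$ have level less than $n$. As $\sigma\notin N_n^1$, there is an $\alpha$ of some level $i$ with $c_\alpha\notin V_{(i,n]}$. Choose it with $i$ maximal. By \eqref{star}, the coefficient of $\alpha$ in $g\star\sigma-\sigma$ is $c_\alpha|g^{-1}-c_\alpha$ plus contributions from higher levels, and these lie in $V_{(i,n]}$. The whole coefficient also lies in $V_{(i,n]}$, because $g\star\sigma-\sigma\in N^1_n$. So $c_\alpha|g^{-1}-c_\alpha\in V_{(i,n]}$ for all $g$. Lemma \ref{modules} (1) or (4) gives $c_\alpha\in V_{(i,n]}$, a contradiction.
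\end{proof}

Given a relation $\sum\beta\cup\psi_\beta=0$ in degree $m$, fix $g_2,\dots,g_m$ and apply $|(g_2\cdots g_m)^{-1}$. Lemma \ref{indep} then gives $\psi_\beta=0$ for all $\beta$. Hence, for $1\le j<n$,
\begin{equation}\label{graded}
N^\bullet_{j,n}/N^\bullet_{j-1,n}\cong Z^1_{(j)}\otimes C^{\bullet-1}(V_{(j,n]}),
\end{equation}
with differential $-1\otimes d$. Since $H^2(\G,\,\cdot\,)=0$, it follows that $H^3(N^\bullet_{j,n})=0$ for all $j$.

For $0\le j<n$, let $Y_j:=\{\sigma\in\ZZ_n:d\sigma\in N^2_{j,n}\}$, and let $F_j$ be the image of $Y_j$ in $Z^1_{(n)}$. Thus $F_0\subset\dots\subset F_{n-1}=Z^1_{(n)}$.

\begin{theorem}\label{filtration}
If $(j,n]$ is not admissible, then $F_j=0$. If $(0,n]$ is admissible, then $F_0\cong Z^1(\G,V_{(0,n]})$. If $j\ge1$ and $(j,n]$ is admissible, then $\sigma\mapsto d\sigma\bmod N^2_{j-1,n}$ induces an isomorphism
\[
F_j/F_{j-1}\cong Z^1_{(j)}\otimes H^1(\G,V_{(j,n]}).
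\]
\end{theorem}
\begin{proof}
Suppose that $(i,n]$ is trivial for some $i$ with $j<i<n$. Then $V_{(a,n]}=V_{(a,i]}$ for all $a<i$, and $1\in V_{(i,n]}$. Hence $Y_j\subset Y_{i-1}=\ZZ_i\cup1\subset N^1_n$, and $F_j=0$.

Now let $(j,n]$ be admissible. We claim that $Y_j\cap N^1_n=N^1_{j,n}$. Indeed, let $\sigma=\sum\beta\,b_\beta$ lie in the intersection, and suppose that the highest level $i$ which occurs exceeds $j$. By \eqref{graded}, the coefficients of level $i$ satisfy $db_\beta=0$. As $(i,n]$ is non-trivial, they vanish by Lemma \ref{modules} (3), which is a contradiction. Thus $F_j=Y_j/N^1_{j,n}$, and this settles the case $j=0$.

Let $j\ge1$. By \eqref{graded} and $d^2=0$, the map in the statement embeds $Y_j/Y_{j-1}$ in $Z^1_{(j)}\otimes Z^1(\G,V_{(j,n]})$. To see that it is onto, let $\beta\in\B_j$ and let $\psi$ be a cocycle. Then $d(\beta\cup\psi)$ is a closed element of $N^3_{j-1,n}$. So there is $\nu\in N^2_{j-1,n}$ such that $\beta\cup\psi+\nu$ is closed. Since $H^2(\G,V_{(0,n]})=0$, this cochain equals $d\sigma$ for some $\sigma\in Y_j$. Finally, the image of $N^1_{j,n}$ is $Z^1_{(j)}\otimes B^1(\G,V_{(j,n]})$, which gives the claim.
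\end{proof}

\begin{proof}[Proof of Theorem \ref{thmall} {\rm(2)}]
The formula for $Z^1_{(n)}$ follows from Theorem \ref{filtration} by induction on $n$. The group $H^1_{(n)}$ is its quotient by the image of the coboundaries, and this image lies in $F_0$.
\end{proof}

\begin{remarks}\hspace{0cm}{\rm
\begin{enumerate}
\item In the polynomial case, for $\G_0(N)$, even weights, and trivial multipliers, we have $H^1(\G,V_I)\cong M_{k_I}(\G)\oplus\overline{S_{k_I}(\G)}$. So Theorem \ref{filtration} also determines the finite-dimensional groups that occur in \cite[Proposition 6.7]{BD}.
\item The use of matrices in Definition \ref{defcusp} is not itself a restriction. Given $\sigma\in\ZZ_n$, take a finite set of elements $\beta$ of level less than $n$ which contains all those occurring in $d\sigma$ and in the $d\beta$. The row vector $v=(1,(\beta),\sigma)$ satisfies $v(\g g)=v(\g)|g\cdot U(g)$, where $U(g)$ is unipotent with corner entry $\sigma(g)$. Lemma \ref{indep} shows that $U$ is a cocycle. Such a cocycle comes from a symbol exactly if it is $1$ on $\G_\infty$ and is a coboundary, in the unipotent group, on each $\G_\ca$.
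\end{enumerate}}
\end{remarks}

\section{Iterated integrals and modular symbols}\label{forms}

In this section we introduce the forms that we integrate. We then classify the modular symbols with values in $D_\kappa$, and we determine the obstruction to solving $d\eta=\theta$.

\subsection{A complex of automorphic forms}
For a type $\kappa$ and $m\ge0$, put
\[
X_m(z,\tau):=(z-\tau)^{w-m}(\overline z-\tau)^m\qquad(z=x+iy\in\HH,\ \tau\in\HH^-).
\]
Then
\begin{equation}\label{Xtrans}
X_m(\g z,\cdot\,)|\g=\chi(\g)^{-1}(cz+d)^{m-w}(c\overline z+d)^{-m}X_m(z,\cdot\,).
\end{equation}
Let $\A^q_\kappa$ be the space of finite sums $\eta=\sum_m\alpha_mX_m$, where the $\alpha_m$ are smooth $q$-forms on $\HH$, with the following two properties. First, $(\g^*\eta)|\g=\eta$ for all $\g\in\G$. Second, after any cusp is conjugated to $\infty$, the coefficients of the $\alpha_m$ and all their derivatives are $O(y^{-N})$ for every $N$. The largest $m$ with $\alpha_m\ne0$ is the \emph{order} of $\eta$.

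The wedge product adds types, and the order of a product is at most the sum of the orders. We have
\begin{equation}\label{dX}
\partial_zX_m=\frac{w-m}{z-\overline z}(X_m-X_{m+1}),\qquad \partial_{\overline z}X_m=\frac{m}{z-\overline z}(X_{m-1}-X_m),
\end{equation}
so $\A^\bullet_\kappa$ is a complex. We view $E_\kappa$ as a space of closed forms in $\A^1_\kappa$. It is spanned by the $\omega_f$, which have order $0$, and, for integral $\kappa$, by the forms $\overline\omega_g:=\overline{g(z)}X_w\,d\overline z$ with $g\in S_k(\G,\overline\chi)$, which have order $w$.

In a Chen iterated integral $\int_p\eta_1\cdots\eta_\ell$, we place $\eta_1$ nearest to the start of the path $p$. All paths are finite chains of geodesics with endpoints in $\HH\cup\mathcal C$.

\begin{lemma}\label{periods}
Iterated integrals of forms in the spaces $\A^1_{\kappa_s}$ converge in $D^\infty_\kappa$ and lie in $D_\kappa$, where $\kappa=\sum_s\kappa_s$. The integral of a form in $\A^2_\kappa$ over an ideal triangle with vertices in $\mathcal C$ converges in $D^\infty_\kappa$.
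\end{lemma}
\begin{proof}
In the disc coordinates $\zeta:=\frac{\tau+i}{\tau-i}$ and $v:=\frac{z-i}{z+i}$, we have
\begin{equation}\label{disc}
X_m^\prj=\Big(\frac{z+i}{2i}\Big)^{w-m}\Big(\frac{\overline z-i}{2i}\Big)^m(1-v\zeta)^{w-m}(\overline v-\zeta)^m .
\end{equation}
On $|\zeta|\le1$, each $\zeta$-derivative of this function is bounded by a power of $(1-|v|)^{-1}$. In a set $\Sigma_\ca$, the coefficients of our forms decay faster than any power of $1-|v|$. This gives convergence in $D^\infty_\kappa$.

As a function of $\tau$, \eqref{disc} is holomorphic off the geodesic segment from $i$ to $z$. So an iterated integral along one geodesic continues holomorphically to the complement of the closed triangle spanned by that geodesic and $i$. Near $\PP^1(\R)$, this triangle is contained in the sets $\Sigma_\ca$ of its cuspidal vertices. For a chain of geodesics, the integral is a sum of products of such integrals.
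\end{proof}

Let $\omega$ be a strictly upper triangular block matrix whose block $\omega_{ij}$ has entries in $\A^1_{(i,j]}$. Its \emph{transport} and \emph{curvature} are
\[
P(p):=1+\int_p\omega+\int_p\omega\omega+\cdots,\qquad K:=d\omega+\omega\wedge\omega .
\]
We have $P(pp')=P(p)P(p')$ and $P(p)|\g=P(\g^{-1}p)$. If $K=0$, then $P(p)$ depends only on the endpoints of $p$ \cite{Ch}; for cusps this follows by a limit, using the rapid decay. We write $P(\ca,\cb)$ for the transport along the geodesic from $\ca$ to $\cb$.

If $K_{i'j'}=0$ for all blocks $(i',j']\subsetneq(i,j]$, then
\begin{equation}\label{triangle}
\big(P(\ca,\cb)P(\cb,\cc)-P(\ca,\cc)\big)_{ij}=\int_{\triangle(\ca,\cb,\cc)}K_{ij},
\end{equation}
where $\triangle(\ca,\cb,\cc)$ is the oriented ideal triangle. To see this, fix $\tau$ and choose a primitive $\xi$ of $K_{ij}$ on $\HH$. Replacing $\omega_{ij}$ by $\omega_{ij}-\xi$ makes the submatrix with indices from $i$ to $j$ flat, and changes $P_{ij}(p)$ by $-\int_p\xi$. For compact triangles, \eqref{triangle} is therefore Stokes' Theorem. The ideal case follows by a limit.

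\subsection{Depth $1$}
A \emph{modular symbol} of type $\kappa$ is an equivariant map $\Phi:\mathcal C^2\to D_\kappa$ with $\Phi(\ca,\cb)+\Phi(\cb,\cc)=\Phi(\ca,\cc)$. Examples are $\Phi_e(\ca,\cb):=\int_\ca^\cb e$ for $e\in E_\kappa$, and $\delta b(\ca,\cb):=b(\cb)-b(\ca)$ for equivariant $b:\mathcal C\to D_\kappa$. If the cocycle of $\Phi$ is a coboundary, say $\Phi(\g^{-1}\infty,\infty)=a-a|\g$, then $\Phi=\delta b$ with the equivariant function $b(\ca):=a-\Phi(\ca,\infty)$. This remark also applies over $D_\kappa^{-\infty}$.

For non-integral types, the next result is a variant of the isomorphisms of \cite{BCD}. We deduce it from Theorem \ref{BCD} by separating singularities, as in \cite{BCD,BLZ}.

\begin{proposition}\label{depth1}
Every modular symbol of type $\kappa$ equals $\Phi_e+\delta b$ for some $e\in E_\kappa$ and some equivariant $b:\mathcal C\to D_\kappa$. The resulting map $E_\kappa\to H^1(\G,D_\kappa)$ is injective. If $w\le-2$, then every modular symbol is zero.
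\end{proposition}
\begin{proof}
Suppose first that $\kappa$ is non-integral. We claim that $\Phi(\ca,\cb)$ is holomorphic at every cusp other than $\ca$ and $\cb$. After conjugation, we may take this cusp to be $\infty$. Call an edge $(\ca,\cb)$ of the tessellation \emph{bad} if $\Phi(\ca,\cb)$ is not holomorphic at $\infty$. There are finitely many $\G'$-orbits of edges, and each value of $\Phi$ has finitely many singular points. Hence there are finitely many $\G'_\infty$-orbits of bad edges. If some non-vertical edge were bad, there would be one of smallest radius. The other two sides of the triangle below it would not be bad, which contradicts additivity. Any two cusps other than $\infty$ are joined by a chain of non-vertical edges, so the claim follows.

Fix $\ca\ne\infty$. The function $\Phi(\ca,\infty)^\prj$ is holomorphic on a set $\Omega\setminus(\Sigma_\ca\cup\Sigma_\infty)$, where $\Omega$ is a disc and $\Sigma_\ca\cap\Sigma_\infty\cap\Omega=\emptyset$. Solving the additive Cousin problem on $\Omega$, we write it as a sum of functions holomorphic on $\Omega\setminus\Sigma_\infty$ and on $\Omega\setminus\Sigma_\ca$. The first summand gives $a\in D_\kappa$, singular at most at $\infty$, such that $\Phi(\cb,\infty)-a$ is holomorphic at $\infty$ for all $\cb\ne\infty$. Consider the cocycle
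\[
\psi(\g):=\Phi(\g^{-1}\infty,\infty)-a+a|\g .
\]
For $\g\notin\G_\infty$, the function $\psi(\g)$ can be singular only at $\g^{-1}\infty$. The identity $\psi(\g)=-\psi(\g^{-1})|\g$ excludes this as well. Such $\g$ generate $\G$, so $\psi$ takes values in $D^{\mathrm{an}}_\kappa$. For $\pi\in\G_\cb$ we have $\psi(\pi)=(a-\Phi(\cb,\infty))|(\pi-1)$. By Theorem \ref{BCD} and Lemma \ref{periods}, $\psi$ is cohomologous over $D_\kappa$ to some $r_f$. Hence $\Phi=\Phi_{\omega_f}+\delta b$. Here $b=0$ by Lemma \ref{modules} (2), and $f=0$ if $w\le-2$. Injectivity follows from Theorem \ref{KM}.

Now let $\kappa$ be integral. Then $\partial_\tau^{w+1}\Phi$ is a modular symbol of type $\kappa^*$, so it vanishes, and $\Phi$ has polynomial values. For $g\in S_k(\G,\overline\chi)$, put $b_g(\ca)(\tau):=\int_{\overline\tau}^\ca\overline\omega_g$. This is an equivariant map $\mathcal C\to D_\kappa^{-\infty}$, and
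\[
\delta b_g=\Phi_{\overline\omega_g},\qquad \partial_\tau^{w+1}b_g(\ca)=(-1)^{w+1}w!\,\overline{g(\overline\tau)} .
\]
By Theorem \ref{KM}, $\Phi=\Phi_{\omega_f}+\delta b$ for some $f$ and some equivariant $b:\mathcal C\to D^{-\infty}_\kappa$. The function $\partial_\tau^{w+1}b(\ca)$ is independent of $\ca$, and is therefore invariant. Since $b(\ca)$ is $\G_\ca$-invariant and of polynomial growth, its Fourier expansion at $\ca$ has no growing terms. Hence $\partial_\tau^{w+1}b(\ca)$ is a cusp form on $\HH^-$. So $b-b_g$ has polynomial values for a suitable $g$, and $\Phi=\Phi_{\omega_f+\overline\omega_g}+\delta(b-b_g)$.

For injectivity, let $\Phi_{\omega_f+\overline\omega_g}=\delta b$ with $b:\mathcal C\to D_\kappa$ equivariant. Theorem \ref{KM} gives $f=0$. Then $b_g(\ca)-b(\ca)$ is independent of $\ca$. It is a modular form on $\HH^-$ of weight $-w\le0$, hence a constant. As $b(\ca)\in\C_w[\tau]$ by Lemma \ref{modules} (2), differentiating $w+1$ times gives $g=0$.
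\end{proof}

\subsection{The obstruction space}
By \eqref{dX}, the form $d(BX_m\,d\overline z)$ equals $-\frac{w-m}{z-\overline z}BX_{m+1}\,dz\wedge d\overline z$ plus a term of order $m$. Hence we can lower the order of a $2$-form, one step at a time:
\begin{equation}\label{reduce}
\parbox{0.85\textwidth}{Let $\theta\in\A^2_\kappa$ have order $M$. If $\kappa$ is non-integral or $M\le w$, then $\theta=GX_0\,dz\wedge d\overline z+d\eta$ for some $G$ and some $\eta\in\A^1_\kappa$ of order at most $M$.}
\end{equation}
For forms of order $0$, we consider the condition
\begin{equation}\label{orth}
\int_{\G\backslash\HH}h\,G\,dz\wedge d\overline z=0\qquad\text{for all }h\in M_{2-k}(\G,\overline\chi).
\end{equation}

\begin{lemma}\label{serre}
If $\theta=GX_0\,dz\wedge d\overline z\in\A^2_\kappa$ satisfies \eqref{orth}, then $\theta=d\eta$ for some $\eta\in\A^1_\kappa$ of order $0$.
\end{lemma}
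\begin{proof}
We look for $\eta=AX_0\,dz$ with $\partial_{\overline z}A=-G$. By averaging over $\G/\G'$, we may assume that $\G=\G'$. At a cusp, conjugated to $\infty$, write $G=\sum_\nu G_\nu(y)e^{2\pi i\nu x}$. A rapidly decaying local solution is given by the Fourier coefficients
\[
A_\nu(y):=2i\int_{y_\nu}^ye^{-2\pi\nu(y-s)}G_\nu(s)\,ds,
\]
where $y_\nu:=1$ for $\nu>0$ and $y_\nu:=\infty$ for $\nu\le0$. We cut off these local solutions and subtract their differentials. This preserves \eqref{orth}, so we may assume that $G$ has compact support modulo $\G$.

Then $G\,d\overline z$ is a $(0,1)$-form on the compactified curve. It takes values in the line bundle whose holomorphic sections are the elements of $S_k(\G,\chi)$. The Serre dual of the first cohomology of this bundle is $M_{2-k}(\G,\overline\chi)$. So \eqref{orth} gives a smooth section $A$ with $\partial_{\overline z}A=-G$. This section is holomorphic near the cusps, and hence decays exponentially.
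\end{proof}

The next proposition shows that modular symbols see the whole obstruction to exactness. The pairing in its proof is related to those in \cite{BC2,Ne}.

\begin{proposition}\label{exact}
For $\theta\in\A^2_\kappa$, the following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item We have $\theta\in d\A^1_\kappa$.
\item There is an equivariant $\Psi:\mathcal C^2\to D_\kappa$ with $\Psi(\ca,\cb)+\Psi(\cb,\cc)-\Psi(\ca,\cc)=\int_{\triangle(\ca,\cb,\cc)}\theta$ for all cusps $\ca,\cb,\cc$.
\end{enumerate}
If $\theta$ has order $0$, they are also equivalent to \eqref{orth}. The space $\A^2_\kappa/d\A^1_\kappa$ is isomorphic to the dual of $M_{2-k}(\G,\overline\chi)$ if $\kappa$ is non-integral, and to the dual of $M_{2-k}(\G,\overline\chi)\oplus M_k(\G,\overline\chi)$ if $\kappa$ is integral.
\end{proposition}
\begin{proof}
Stokes' Theorem and Lemma \ref{periods} show that (a) implies (b).

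Next let $\theta=GX_0\,dz\wedge d\overline z$ satisfy (b). We prove \eqref{orth}. Suppose that $\kappa$ is non-integral, and let $h\in M_{2-k}(\G,\overline\chi)$. Write $(\frac{z+i}{2i})^{-w}h(z)=\sum_mh_mv^m$. For $\phi\in D^\infty_\kappa$ with $\phi^\prj=\sum_ma_m\zeta^m$, put
\[
\lambda(\phi):=\sum_{m\ge0}(-1)^m\binom wm^{-1}h_ma_m .
\]
The binomial coefficients are non-zero. Their inverses and the $h_m$ grow at most polynomially, so $\lambda$ is continuous. By \eqref{disc}, $\lambda(X_0(z,\cdot\,))=h(z)$. Also by \eqref{disc}, a continuous functional which vanishes on all $X_0(z,\cdot\,)$ is zero. Hence \eqref{Xtrans} and the modularity of $h$ give $\lambda(\phi|\g)=\lambda(\phi)$ for all $\phi$ and $\g$.

Thus $\psi:=\lambda\circ\Psi$ is a $\G$-invariant function on $\mathcal C^2$. Degenerate triangles in (b) show that it is antisymmetric. Therefore
\[
\int_{\triangle(\ca,\cb,\cc)}h\,G\,dz\wedge d\overline z=\psi(\ca,\cb)+\psi(\cb,\cc)+\psi(\cc,\ca).
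\]
We sum this over the triangulation of $\G'\backslash\HH$. Each edge occurs twice, with opposite orientations, so \eqref{orth} follows.

If $\kappa$ is integral, then $M_{2-k}(\G,\overline\chi)=0$ unless $\kappa$ is trivial. In the trivial case, $\partial_\tau\Psi$ is a modular symbol of type $(-2,1)$, so it vanishes by Proposition \ref{depth1}. Then $\Psi$ itself is scalar-valued, and the same summation gives \eqref{orth} for $h=1$.

Together with Lemma \ref{serre}, this proves the equivalences for forms of order $0$. The pairing in \eqref{orth} then identifies the image of these forms in $\A^2_\kappa/d\A^1_\kappa$ with the dual of $M_{2-k}(\G,\overline\chi)$. By \eqref{reduce}, this completes the proof for non-integral $\kappa$.

Finally, let $\kappa$ be integral. The operator $\partial_\tau^{w+1}$ annihilates $X_0,\dots,X_w$. It maps $X_{w+1+m}$ to $\frac{(w+1+m)!}{m!}(\overline z-z)^{w+1}$ times the function $X_m$ of type $\kappa^*$, as one sees by comparing zeros and poles in $\tau$. So it is a surjective map of complexes $\A^\bullet_\kappa\to\A^\bullet_{\kappa^*}$, and its kernel consists of the forms of order at most $w$. If $\theta$ satisfies (b), then so does $\partial_\tau^{w+1}\theta$, which is therefore exact. After subtracting an exact form, $\theta$ thus has order at most $w$. By \eqref{reduce} we may assume that it has order $0$, and (a) follows. The same argument gives an exact sequence
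\[
0\to M_{2-k}(\G,\overline\chi)^*\to\A^2_\kappa/d\A^1_\kappa\to\A^2_{\kappa^*}/d\A^1_{\kappa^*}\to0,
\]
whose last non-trivial term is $M_k(\G,\overline\chi)^*$.
\end{proof}

\section{Higher depths and the Eichler--Shimura isomorphism}\label{higher}

In this section we attach a cocycle of depth $n$ to each element of $W_n$. We then determine the relations among their classes, and show that they account for all cuspidal classes. From now on, $V_I=D_I$.

\subsection{Words and their period integrals}
For each type, fix a basis of $E_\kappa$ consisting of forms $\omega_f$ and $\overline\omega_g$. We call its elements \emph{letters}. Also fix a complement $\mathcal H_\kappa$ of $d\A^1_\kappa$ in $\A^2_\kappa$.

For each finite non-empty sequence $u$ of letters, of total type $\kappa$, we choose $\eta(u)\in\A^1_\kappa$ and $o(u)\in\mathcal H_\kappa$ recursively. For a single letter, $\eta(e):=e$ and $o(e):=0$. In general we require
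\begin{equation}\label{MC}
d\eta(u)+\sum_{\substack{u=u'u''\\u',u''\ne\emptyset}}\eta(u')\wedge\eta(u'')=o(u).
\end{equation}
This is possible because $\A^2_\kappa=d\A^1_\kappa\oplus\mathcal H_\kappa$. For sequences of length at least $2$, we make two normalisations.
\begin{enumerate}[label=\rm(\roman*)]
\item If the sum in \eqref{MC} vanishes, then $o(u)=0$, and we take $\eta(u)=0$. By induction, this applies if all letters of $u$ are holomorphic.
\item If $w>0$ and the sum has order at most $w$, then $o(u)=0$, and we take $\eta(u)$ of order at most $w$. This is possible by \eqref{reduce} and Lemma \ref{serre}, since $M_{2-k}(\G,\overline\chi)=0$.
\end{enumerate}
For a path $p$, put
\[
P_u(p):=\sum_{m\ge1}\ \sum_{\substack{u=u_1\cdots u_m\\u_s\ne\emptyset}}\int_p\eta(u_1)\cdots\eta(u_m).
\]

This may depend on the path, so we fix paths $p_\g$ from $\g^{-1}\infty$ to $\infty$ as follows. Choose generators $s$ of the cyclic free factors of $\G/\{\pm1\}$. If $s$ has infinite order, let $p_s$ be the geodesic. If $s$ is elliptic, let $p_s$ consist of the two geodesics through its fixed point. Extend by the rule $p_{\g g}=(g^{-1}p_\g)\,p_g$. This is well defined up to cancelling segments that are immediately retraced, which does not change iterated integrals.

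Now set $r_u(\g):=P_u(p_\g)$. For $u=\omega_{f_1}\cdots\omega_{f_n}$, normalisation (i) gives $r_u=r_{f_1,\dots,f_n}$. For a type with $E_\kappa^+\ne E_\kappa$, we allow $\epsilon$ as an additional letter, in the first position only. We set
\[
r_\epsilon(\g):=1|\g-1,\qquad r_{\epsilon u}(\g):=(1|\g)\cdot r_u(\g)\quad(u\ne\emptyset),
\]
where $1$ is viewed in $D_\kappa$. The composition of paths, and the identity $1|\g g=r_\epsilon(\g)|g+1|g$, give in all cases
\begin{equation}\label{deconc}
dr_u=-\sum_{\substack{u=u'u''\\u',u''\ne\emptyset}}r_{u'}\cup r_{u''}.
\end{equation}

A \emph{word} on a block is a composition $(I_1,\dots,I_\ell)$ of that block, together with a letter of type $I_s$ for each $s$. The letter $\epsilon$ is allowed only on blocks $(0,j]$. A word is \emph{admissible} if all $I_s$ are. The objects $\eta(u)$, $o(u)$, and $r_u$ depend only on the sequence of letters of the word $u$. By \eqref{deconc} and induction, $r_u\in\ZZ_j$ for every word on $(0,j]$.

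The words on $(0,n]$, other than the one-letter word $\epsilon$, form a basis of the space $W_n$ in \eqref{W}. We extend $u\mapsto r_u$ linearly to $t\mapsto r_t$.

\subsection{Linear independence}

\begin{proposition}\label{words}
The classes of the $r_u$, for admissible words $u$ on $(0,n]$, are linearly independent in $Z^1_{(n)}$. If the one-letter word $\epsilon$ is omitted, they are linearly independent in $H^1_{(n)}$.
\end{proposition}
\begin{proof}
We use induction on $n$. Let $\sigma=\sum c_ur_u$ be a non-trivial combination. Let $j$ be maximal such that some word with $c_u\ne0$ has last block $(j,n]$. This block is admissible, and $\sigma\in Y_j$ by \eqref{deconc}.

If $j\ge1$, then the image of $\sigma$ under the isomorphism of Theorem \ref{filtration} is
\[
-\sum_{u',e}c_{u'e}\,[r_{u'}]\otimes[r_e]\in Z^1_{(j)}\otimes H^1(\G,D_{(j,n]}).
\]
This is non-zero by the inductive hypothesis and Proposition \ref{depth1}. So the class of $\sigma$ is not in $F_0$, and it is non-zero in both groups.

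If $j=0$, then $\sigma$ is an ordinary cocycle and $F_0\cong Z^1(\G,D_{(0,n]})$. The claims follow from Proposition \ref{depth1}, since $r_\epsilon$ is a non-zero coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmall} {\rm(1)}]
Take $\omega_{j-1,j}=\omega_{f_j}$, with all other entries zero. The curvature vanishes, so the transport is a unipotent symbol. Its corner entry gives $r_{f_1,\dots,f_n}$, which is therefore cuspidal. Blocks of length one are admissible, so injectivity follows from Proposition \ref{words}.
\end{proof}

Non-admissible words give nothing new. Given a word $u\in W_n$, keep its sequence of letters, but choose the endpoints of the blocks successively, each as early as the type of its letter permits. By induction, each new endpoint is at most the old one. The result is an admissible word on some block $(0,j]$, with the same cochain $r_u$. If $j=n$, call this word $\flat(u)$. If $j<n$, put $\flat(u):=0$; in this case $(j,n]$ is trivial, and $r_u\in\ZZ_j\cup1\subset N^1_n$.

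This defines a linear projection $\flat:W_n\to W_n$ with $[r_t]=[r_{\flat(t)}]$. By Proposition \ref{words},
\begin{equation}\label{kernel}
[r_t]=0\ \text{ in }H^1_{(n)}\quad\Longleftrightarrow\quad\flat(t)=0 .
\end{equation}
If no block $(i,j]$ with $i\ge1$ is trivial, then $\flat$ is the identity.

\subsection{The cuspidal classes}
Let $\T_{ij}$ be the span of the words on $(i,j]$ which do not contain $\epsilon$, and let $\T_{ii}$ be spanned by the empty word. We call $t=\sum_uc_uu\in\T_{ij}$ \emph{closed} if
\begin{equation}\label{closed}
\sum_{u\text{ on }(i',j']}c_{aub}\;o(u)=0
\end{equation}
whenever $i\le i'<j'\le j$ and $a\in\T_{ii'}$, $b\in\T_{j'j}$ are words, possibly empty. Let $J$ be the set of $0<j<n$ with $E^+_{(0,j]}\ne E_{(0,j]}$. Each $t\in W_n$ can be written uniquely as $t_0+\sum_{j\in J}\epsilon\,t_j$ with $t_j\in\T_{jn}$. Let $W_n^\cl$ be the space of those $t$ for which all $t_j$ are closed. By Proposition \ref{exact}, it is defined by finitely many linear conditions, indexed by modular forms.

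We can now state our main result.

\begin{theorem}\label{main}
For all $n$, all real weights, and all unitary multiplier systems, the map $t\mapsto[r_t]$ sends $W_n^\cl$ onto $H^1_{(n),\cusp}$. Its kernel is $W_n^\cl\cap\ker\flat$. In particular,
\[
H^1_{(n),\cusp}\cong\flat\big(W_n^\cl\big).
\]
\end{theorem}

For the proof we use matrices. A \emph{representation} $\rho$ of size $(d_0,\dots,d_n)$ assigns a complex $d_i\times d_j$ matrix $\rho(e)$ to each block $(i,j]$ and each letter $e\ne\epsilon$ on it. We extend it multiplicatively to words. Put $\omega^\rho_{ij}:=\sum_u\eta(u)\rho(u)$, where $u$ runs over the words in $\T_{ij}$. By \eqref{MC}, the curvature and the transport are
\[
K^\rho_{ij}=\sum_uo(u)\rho(u),\qquad P^\rho_{ij}(p)=\sum_uP_u(p)\rho(u).
\]
We call $\rho$ \emph{flat} if $K^\rho=0$. In that case $P^\rho(p)$ depends only on the endpoints of $p$.

\begin{lemma}\label{flat}
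If $\rho$ is flat, then the entries of $\sum_{u\in\T_{jn}}\rho(u)u$ are closed. Conversely, every closed $t\in\T_{jn}$ has this form for a flat $\rho$ with $d_j=d_n=1$ and $d_i=0$ for $i<j$.
\end{lemma}
\begin{proof}
For the first claim, the left-hand side of \eqref{closed} is an entry of $\rho(a)K^\rho_{i'j'}\rho(b)$.

For the converse, regard $\bigoplus\T_{ii'}$ as an algebra under concatenation. Let $\mathcal I$ be the two-sided ideal generated by the elements $\sum_{u\text{ on }I}\mu(o(u))\,u$, for all blocks $I$ and all $\mu\in\mathcal H_I^*$. Condition \eqref{closed} says that the functional $u\mapsto c_u$ vanishes on $\mathcal I\cap\T_{jn}$. Put $R_i:=\T_{ji}/(\mathcal I\cap\T_{ji})$ for $j\le i<n$, and $R_n:=\C$. Let the letters act by right concatenation, followed by that functional when the target is $R_n$. This representation annihilates $\mathcal I$, so it is flat, and $\rho(u)=c_u$ for $u\in\T_{jn}$.
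\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The kernel is given by \eqref{kernel}. We first show that $r_t$ is cuspidal for $t\in W_n^\cl$. For $t_0$, take the unipotent symbol $P^\rho$ from Lemma \ref{flat}. For $j\in J$, take the representation attached to $t_j$, and add a one-dimensional space at the index $0$ on which all letters act by zero. Define an equivariant $b:\mathcal C\to D_{(0,j]}$ by $b(\g^{-1}\infty):=1|\g$, and by $b:=0$ at the remaining cusps. Let $g$ be the unipotent matrix whose only off-diagonal block is $g_{0j}=b$. Then $g(\ca)P^\rho(\ca,\cb)g(\cb)^{-1}$ is a unipotent symbol whose cocycle is $r_{\epsilon t_j}$.

Conversely, let $U$ be any unipotent symbol. We claim that
\begin{equation}\label{normal}
U(\ca,\cb)=g(\ca)P^\rho(\ca,\cb)g(\cb)^{-1}
\end{equation}
for a flat $\rho$ and an equivariant unipotent $g$ on $\mathcal C$, where $g_{ij}$ has entries in $D_{(i,j]}$. We claim further that one can have $g_{ij}(\infty)=0$ for all trivial blocks $(i,j]$.

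We use induction on the length $L$ of the blocks, starting with $\rho=0$ and $g=1$. Put $\widetilde U(\ca,\cb):=g(\ca)^{-1}U(\ca,\cb)g(\cb)$, which is again a unipotent symbol. Suppose that $\rho$ vanishes on the letters of all blocks of length at least $L$. Suppose also that, for $j-i<L$, we have $K^\rho_{ij}=0$ and $\widetilde U_{ij}=P^\rho_{ij}$, and that $g_{ij}(\infty)$ is normalised as claimed.

Let $j-i=L$, and put $\Psi:=P^\rho_{ij}-\widetilde U_{ij}$. By \eqref{triangle} and the multiplicativity of $\widetilde U$,
\[
\Psi(\ca,\cb)+\Psi(\cb,\cc)-\Psi(\ca,\cc)=\int_{\triangle(\ca,\cb,\cc)}K^\rho_{ij}.
\]
By Proposition \ref{exact}, the entries of $K^\rho_{ij}$ are exact. They lie in $\mathcal H_{(i,j]}$, so they vanish. Hence the entries of $\Psi$ are modular symbols. Proposition \ref{depth1} gives
\[
\widetilde U_{ij}=P^\rho_{ij}+\sum_e\Phi_e\,C_e+\delta b_{ij},
\]
with constant matrices $C_e$ indexed by the letters on $(i,j]$, and with $b_{ij}$ equivariant.

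We now set $\rho(e):=C_e$ on all blocks of length $L$. This adds $\sum_e\Phi_eC_e$ to $P^\rho_{ij}$. It leaves $K^\rho_{ij}$ unchanged, because $o(e)=0$. Next we replace $g$ by $g(1-b)$, where $b$ has the blocks $b_{ij}$. This subtracts $\delta b_{ij}$ from $\widetilde U_{ij}$. Neither step affects shorter blocks. If $(i,j]$ is trivial, we may add any constant matrix to $b_{ij}$. Since $g_{ij}(\infty)$ is constant by Lemma \ref{modules} (2), we can make it zero in this way. This completes the induction and proves \eqref{normal}.

Put $Q:=g(\infty)$ and $P(\g):=P^\rho(\g^{-1}\infty,\infty)$. By \eqref{normal}, $U(\g)Q=(Q|\g)P(\g)$. The corner entries give
\[
U_{0n}(\g)+\sum_{0<j<n}U_{0j}(\g)Q_{jn}=P_{0n}(\g)+\sum_{0<j<n}(Q_{0j}|\g)P_{jn}(\g)+\big(Q_{0n}|\g-Q_{0n}\big).
\]
The sum on the left lies in $N^1_n$, and the last term on the right is a coboundary. The entries of $Q$ are $\G_\infty$-invariant. So by Lemma \ref{modules} (2) and our normalisation, $Q_{0j}$ is a constant row vector for $0<j<n$, and it vanishes unless $j\in J$. Hence $[U_{0n}]=[r_t]$ with
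\[
t=\sum_{u\in\T_{0n}}\rho(u)\,u+\sum_{j\in J}\ \sum_{u\in\T_{jn}}Q_{0j}\rho(u)\,\epsilon u .
\]
By Lemma \ref{flat}, $t\in W_n^\cl$.
\end{proof}

\subsection{When the relations vanish}

\begin{proof}[Proof of Theorems \ref{thmES} and \ref{thm2}]
Under either hypothesis of Theorem \ref{thmES}, no block of length less than $n$ is trivial, so $\flat$ is the identity. It remains to show that $o(u)=0$ for all words $u$.

If no block of length less than $n$ is integral, then every word with at least two letters consists of holomorphic letters, and normalisation (i) applies.

If all $k_j>2$, then every block has $w>0$, and every letter has order at most its own $w$. By induction on the number of letters, the sum in \eqref{MC} has order at most $w$. Normalisation (ii) then gives $o(u)=0$, and $\eta(u)$ again has order at most $w$.

Theorem \ref{thm2} is the case $n=2$ in which neither $\{1\}$ nor $\{2\}$ is integral.
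\end{proof}

We end by showing that the relations \eqref{closed} really occur in half-integral weight. Let $\vartheta(z):=\sum_{m\in\Z}e^{2\pi im^2z}$, and let $\nu$ be its multiplier system, so that $\nu^4=1$.

\begin{proposition}\label{example}
Let $\G=\G_0(64)$, $(k_1,k_2,k_3)=(\frac32,\frac52,\frac32)$, and $\chi_j=\nu^{2k_j}$. Then there is $t\in W_3$ for which $[r_t]$ is not cuspidal. In particular, $\dim H^1_{(3),\cusp}<\dim\flat(W_3)\le\dim W_3$.
\end{proposition}
\begin{proof}
The function $f(z):=\sum_{m\ge1}\left(\frac{-4}m\right)m\,e^{2\pi im^2z}$ lies in $S_{3/2}(\G,\nu^3)$ by \cite[Proposition 2.2]{Sh}. Hence $g:=f\vartheta$ is a non-zero element of $S_2(\G)$. The block $(0,2]$ is trivial, so
\[
t:=\overline\omega_g\otimes\omega_f\in E_{(0,2]}\otimes E_{(2,3]}\subset W_3 .
\]
Modulo exact forms, $o(t)$ equals $\overline\omega_g\wedge\omega_f=-\overline gfX_0\,dz\wedge d\overline z$, which has type $(-\frac12,\nu^3)$. For $h=\vartheta\in M_{1/2}(\G,\overline\nu^{\,3})$, the integral in \eqref{orth} is a non-zero multiple of the Petersson product $\langle g,g\rangle$. By Proposition \ref{exact}, $o(t)\ne0$.

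Here $J$ is empty, and all words on $(0,3]$ with at least two letters are admissible. So $\ker\flat$ is spanned by the one-letter words, on which $o$ vanishes. Hence no element of $t+\ker\flat$ is closed. By Theorem \ref{main} and \eqref{kernel}, $[r_t]$ is not cuspidal.
\end{proof}

\end{document}
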